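\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\kl}{\mathcal L}
\newcommand{\km}{\mathcal M}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tmin}{\tau_{\min}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Moduli spaces of semiquasihomogeneous singularities with fixed Tjurina number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

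Let $f_0$ be a quasihomogeneous polynomial of type $(d;w_1,\dots,w_n)$ with an isolated singularity. Greuel, Hertling and Pfister \cite[Theorem 4.7]{GHP} proved that the hypersurface singularities with principal part $f_0$ have a quasiprojective coarse moduli space once the Hilbert function of the Tjurina algebra is fixed. With $e=(n-1)d-2\sum w_i$ and $w=\min w_i$, this means fixing about $e/w$ numbers.

One would like to fix only the last of them, the Tjurina number $\tau$. Laudal and Pfister showed that this is not always possible \cite[\S7]{LP}, but that it is possible for plane curves and the minimal value $\tmin$. The question for $\tmin$ and $n\ge3$ is left open in \cite[Remark 4.9]{GHP}. The quotient theory of \cite{GP}, on which \cite{GHP} rests, has since grown into non--reductive geometric invariant theory (\cite{BDHK}, \cite{Mo}, \cite{HHJ}). Its conditions on stabilizers play the role of the Hilbert function, and to our knowledge the question has remained open.

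We show that most of the Hilbert function can be dispensed with. For each $b\ge w$ we define an open set of \emph{$b$--regular} singularities, on which it suffices to fix every $b$--th value. The case $b=w$ is essentially the theorem of \cite{GHP}. For $b\ge e/3$ the Tjurina number alone suffices, whatever its value. A singularity is $b$--regular as soon as one value of its Hilbert function is as small as the weights allow. These results hold for every $f_0$; see \S3 for the precise statements.

In \S4 we deduce that the whole stratum of minimal Tjurina number has a quasiprojective geometric quotient in the following cases:
\begin{itemize}
\item whenever $\tmin$ equals its lower bound given by the spectrum, which includes all plane curves;
\item for every homogeneous $f_0$ in three variables, and for general homogeneous $f_0$ in any number of variables;
\item for any three weights, or any number of pairwise coprime weights, if $d$ is a large common multiple of the weights and $f_0$ is of Brieskorn--Pham type or general.
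\end{itemize}
For $n=3$, in the last two cases, we obtain moduli spaces for all $\tau$ in an interval of length at least a constant times $d^2$. Already for $x^3+y^5+z^7$ the new moduli space unites several strata of \cite{GHP}. We do not settle the question about $\tmin$ for all $f_0$.

The use of slices on flattening strata comes from \cite{GP}, and the use of the duality of the Milnor algebra from \cite{LP} and \cite{GHP}. What we add is a systematic use of the multiplication. Information about a Kodaira--Spencer field of low degree is multiplied up to the middle of the Milnor algebra, where the Tjurina number controls it (\S2). This gives slices for all fields of degree less than $b$. The remaining fields act by translations on blocks of $b$ consecutive degrees.

\section{Kodaira--Spencer fields and the Hilbert function}

Let $S=\C[x_1,\dots,x_n]$ be graded by positive integers $w_i<d/2$. (Variables of weight $d/2$ split off as squares and play no role.) Put $w=\min w_i$ and $W=\max w_i$. Let $f_0\in S_d$ have an isolated singularity. Its Milnor algebra $Q=\bigoplus Q_i$ is Gorenstein, of dimension $\mu$ and socle degree $\sigma=nd-2\sum w_i$, and
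\begin{equation}\label{poly}
Q_i=S_i\quad\mbox{for } i<d-W.
\end{equation}
We assume that $e=\sigma-d$ is positive, since otherwise there is nothing to classify.

Fix a monomial basis of $Q$. Let $m_1,\dots,m_k$ be its members of degree $>d$, and write $\deg m_j=d+\nu_j$. Put
\[
F=f_0+\sum_j t_jm_j,\qquad A=\C[t_1,\dots,t_k],\qquad T_-=\Spec A .
\]
We call $\nu_j$ the {\bf height} of $t_j$, and we write $A_c$ for the subalgebra generated by the $t_j$ of height $\le c$. With $\deg t_j=-\nu_j$ the polynomial $F$ is homogeneous.

The algebra $I=A[[x]]/(\partial F/\partial x_1,\dots,\partial F/\partial x_n)$ is free over $A$ on the monomial basis. The basis monomials of degree $\ge a$ span an ideal $I_{\ge a}$, and the associated graded algebra is $A\otimes Q$. We write $I(t)$ for the fibre at $t\in T_-$. Euler's relation gives $F=-\frac1d\sum\nu_jt_jm_j$ in $I$, so $FI_{\ge a}\subset I_{>d+a}$.

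Let $\langle g,h\rangle\in A$ be the coefficient of the socle monomial in $gh$. This pairing is perfect because its graded version is. Multiplication by $F$ is self--adjoint, and
\begin{equation}\label{dual}
(I_{\ge a})^\perp=I_{>\sigma-a}.
\end{equation}
Put $\varphi(h)=\langle h,F\rangle$. This vanishes on $S_{\ge e}$. For the basis monomials $h$ of degree $<e$, the $\varphi(h)$ are $k$ homogeneous polynomials with linearly independent linear parts. Hence they are coordinates on $T_-$.

For $h\in I$ define a derivation $\delta_h$ of $A$ by $hF=\sum_j\delta_h(t_j)m_j$. For a basis monomial $h$,
\begin{equation}\label{height}
\delta_h(t_j)\mbox{ is homogeneous of height }\nu_j-\deg h,\mbox{ and is zero if }\nu_j\le\deg h .
\end{equation}
Finally put
\[
T^c=I/(FI+I_{>d+c}),\qquad \tau_c(t)=\dim T^c(t).
\]
For $c\ge e$ these are the Tjurina algebra $T=I/FI$ and the Tjurina number $\tau(t)$. The Hilbert function of \cite{GHP} is the sequence $\tau_{w-1},\tau_{2w-1},\dots$. We denote by $U_\tau$ the stratum of the flattening stratification of $T$ on which the rank is $\tau$. The stratum $U_{\tmin}$ is open in $T_-$.

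We use the following from \cite{GHP}.
\begin{enumerate}
\item[(a)] The module $\kl=\{\delta_h\mid h\in I\}$ is the kernel of the Kodaira--Spencer map and is closed under brackets. Its homogeneous elements of degree $\ge w$ span a finite dimensional nilpotent Lie algebra $L_+$ (loc.\ cit., \S3).
\item[(b)] There is a finite group $E_{f_0}$ of graded automorphisms of $T_-$, induced by families of coordinate changes which respect the filtration. The orbits of $G=\exp L_+\rtimes(E_{f_0}\cdot\C^*)$ are the contact equivalence classes (\S2 and the proof of Theorem 4.7).
\item[(c)] Every family of deformations of negative weight with principal part $f_0^{-1}(0)$ is locally induced from $T_-$. If a $G$--stable locally closed subscheme $Z\subset T_-$ has a geometric quotient, then $Z/G$ is the coarse moduli space for the families locally induced from $Z$. This is the argument for Theorems 1.3 and 4.7(3), which does not depend on the choice of $Z$.
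\end{enumerate}
By homogeneity, $\kl_+:=AL_+$ is generated by the $\delta_h$ for the basis monomials $h\ne1$. It is closed under brackets.

\begin{lemma}\label{stable}
The flattening strata of each $T^c$ are $G$--stable subschemes.
\end{lemma}
\begin{proof}
For $\C^*$ and $E_{f_0}$ this follows from homogeneity and (b). For a basis monomial $h$ write $\delta_hF=hF+\xi F$, where $\xi$ is a homogeneous vector field in the $x$--directions of degree $\deg h$. The derivation $\delta_h-\xi$ preserves the filtration of $A[[x]]$ and the ideal $(F,\partial F/\partial x)$. It therefore acts on $T^c$, compatibly with $\delta_h$. Hence $\delta_h$ preserves the Fitting ideals of $T^c$.
\end{proof}

For an integer $a$ put
\[
s_a=\sum_{i=a}^{a+d}\dim Q_i,\qquad
\kappa_a(t)=\dim\ker\bigl(F:I(t)/I(t)_{\ge a}\to I(t)/I(t)_{>d+a}\bigr).
\]
Thus $s_a$ counts the spectral numbers in a closed interval of length one, and $s_a=s_{e-a}$. The cokernel of the displayed map is $T^a(t)$. This gives the well--known spectral bound for $\tau$ in the form
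\begin{equation}\label{bound}
\tau(t)\ \ge\ \tau_a(t)=s_a+\kappa_a(t).
\end{equation}

\begin{example}\label{ex}{\rm
Let $f_0=x^3+y^5+z^7$, of type $(105;35,21,15)$. Here $\mu=48$, $e=68$, $k=16$ and $s_{34}=40$. By (\ref{dual}), $\ell F\in I_{>d+a}$ if and only if $\varphi(\ell g)=0$ for all monomials $g$ of degree $\ge e-a$. For $a=34$ the kernel is an ideal of $S/S_{\ge34}$, which has basis $1,z,y,z^2$ and socle spanned by $y,z^2$. Pairing the socle with $x,yz,y^2,z^3$ shows that $\kappa_{34}=0$ exactly where
\begin{equation}\label{mat}
\operatorname{rank}\begin{pmatrix}
\varphi(xy)&\varphi(y^2z)&\varphi(y^3)&\varphi(yz^3)\\
\varphi(xz^2)&\varphi(yz^3)&0&0\end{pmatrix}=2 .
\end{equation}}
\end{example}

\section{Regular points and local slices}

We say that a linear map $u$ of $A$--modules {\bf factors through} $v$ near $t$ if $u=\pi\circ v$ for some linear map $\pi$, after inverting a function which does not vanish at $t$.

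\begin{definition}
A point $t\in T_-$ is {\bf regular in degree} $\alpha>0$ if the projection $I_{\ge\alpha}\to A\otimes Q_\alpha$ factors near $t$ through
\[
F:\ I_{\ge\alpha}\longrightarrow I_{>d+\alpha}/I_{>d+2\alpha}.
\]
It is regular in degree $0$ if some coordinate of height $\le w$ is non--zero at $t$. It is {\bf $b$--regular} if it is regular in all degrees $0\le\alpha<b$.
\end{definition}

These conditions are open. There is no condition for $0<\alpha<w$, so we may always assume $b\ge w$.

\begin{lemma}\label{slice}
Let $t^0$ be regular in degree $\alpha>0$, and let $n_1,\dots,n_q$ be the basis monomials of degree $\alpha$. There are $\Delta\in A_\alpha$ with $\Delta(t^0)\ne0$ and $\psi_1,\dots,\psi_q\in A_{2\alpha}[\Delta^{-1}]$ such that, for every basis monomial $h$ of degree $\ge\alpha$,
\[
\delta_h\psi_i=1\ \mbox{ if } h=n_i,\qquad \delta_h\psi_i=0\ \mbox{ otherwise.}
\]
\end{lemma}
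\begin{proof}
Regularity gives $\Delta\in A$ and $p_{ij}\in A[\Delta^{-1}]$ such that $\sum_{\alpha<\nu_j\le2\alpha}p_{ij}\delta_h(t_j)$ has the required value $1$ or $0$. By (\ref{height}) the $\delta_h(t_j)$ in this sum lie in $A_\alpha$. So the identities survive when, in $\Delta$ and the $p_{ij}$, we replace all coordinates of height $>\alpha$ by their values at $t^0$. Now put $\psi_i=\sum_jp_{ij}t_j$ and use that $\delta_h$ kills $A_\alpha$.
\end{proof}

\begin{lemma}\label{top}
Near a $b$--regular point we have $I_{>\sigma-b}\subset FI$. Hence $T^c=T$ there for all $c\ge e-b$.
\end{lemma}
\begin{proof}
Write $\ell\in I$ as $\sum\ell_\alpha$ according to the degrees of the basis monomials. If $\nu_j\le w$, the coefficient of $m_j$ in $\ell F$ is $-\nu_jt_j\ell_0/d$. So $\ell_0$ is locally a linear function of $\ell F$. Applying regularity in degree $\alpha$ to $\ell-\ell_0-\dots-\ell_{\alpha-1}$, we find inductively that the same holds for every $\ell_\alpha$ with $\alpha<b$. Thus $I\to I/I_{\ge b}$ factors through $F:I\to I$. Taking adjoints and using (\ref{dual}), we see that the inclusion $I_{>\sigma-b}\to I$ has its image in $FI$.
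\end{proof}

To find regular points we need to know that the degrees in a principal ideal of $Q$ have no large gaps.

\begin{lemma}\label{gap}
Let $0\ne\ell\in Q_\alpha$ and $\alpha<a\le\sigma$. Put $u=\min(W,\max(w,\alpha))$. Then $\ell$ has a non--zero monomial multiple with degree in $[a-u,a)$.
\end{lemma}
\begin{proof}
Let $z$ be a variable of weight $w$, and let $j\ge0$ be minimal with $\alpha+jw\ge W$. We claim that $\ell z^j\ne0$. Since the singularity is isolated, $f_0$ contains a monomial $x_i^rx_l$ with $w_i=W$, where $l=i$ is allowed. Here $r\ge2$, as all weights are $<d/2$. Hence $d\ge2W+w$. If $j>0$, then $\alpha+jw<W+w\le d-W$, and the claim follows from (\ref{poly}).

By duality there is a monomial $g$ such that $\ell z^jg$ generates the socle. Build up $g$ one variable at a time, as $1=g_0,g_1,\dots,g$. The elements $\ell z^ig_l$ with $0\le i\le j$ are non--zero. Their degrees run from $\alpha$ to $\sigma$ in steps of at most $\max(w,W-jw)\le u$.
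\end{proof}

\begin{lemma}\label{mult}
Let $0<\alpha<\gamma\le a$. Suppose that the projection $I\to I/I_{\ge\gamma}$ factors near $t$ through $F:I\to I/I_{>d+a}$. Suppose also that every non--zero element of $Q_\alpha$ has a non--zero monomial multiple with degree in $[a-\alpha,\gamma)$. Then $t$ is regular in degree $\alpha$.
\end{lemma}
\begin{proof}
Let $\ell\in I_{\ge\alpha}$, and let $g$ be a monomial with $a-2\alpha\le\deg g<\gamma-\alpha$. Near $t$, each of the following is a linear function of the preceding one:
\[
\ell F\bmod I_{>d+2\alpha},\qquad g\ell F\bmod I_{>d+a},\qquad g\ell\bmod I_{\ge\gamma},\qquad g\ell_\alpha\in A\otimes Q .
\]
The map $\ell_\alpha\mapsto(g\ell_\alpha)_g$ is defined over $\C$ and is injective by assumption. So it has a left inverse.
\end{proof}

\begin{proposition}\label{crit}
\begin{enumerate}
\item If $0<a\le e$ and $\kappa_a(t)=0$, then $t$ is $a$--regular.
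\item Let $0<\gamma\le e/2$, and suppose that $\kappa_\gamma$ vanishes at one point of $T_-$. Then every point of $U_{\tmin}$ is regular in all degrees $\alpha$ with $e-2\gamma+W\le\alpha<\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf 1.} The map $F:I/I_{\ge a}\to I/I_{>d+a}$ of free modules is injective at $t$, so it has a left inverse near $t$. Lemmas \ref{gap} and \ref{mult}, with $\gamma=a$, give regularity in the degrees $0<\alpha<a$. Lemma \ref{gap} with $\ell=1$ gives a monomial $g$, non--zero in $Q$, with degree in $[a-w,a)$. Since $gF\notin I(t)_{>d+a}$, we have $F\notin I(t)_{>d+w}$. This is regularity in degree $0$.

{\bf 2.} Put $a=e-\gamma$. Over the irreducible variety $U_{\tmin}$ the image of $F$ is a subbundle of $I$. On the dense open set where $\kappa_\gamma=0$ it contains $I_{>d+a}$, by part 1 and Lemma \ref{top}. Hence it does so on all of $U_{\tmin}$.

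It follows that $F:I\to I/I_{>d+a}$ has constant rank on $U_{\tmin}$, so its kernel is a subbundle. As $a\ge\gamma$, this kernel lies in $I_{\ge\gamma}$ wherever $\kappa_\gamma=0$, and therefore everywhere. This gives the factorization required in Lemma \ref{mult}. The interval $[a-\alpha,\gamma)$ has length at least $W$, so Lemma \ref{gap} gives the other hypothesis.
\end{proof}

\section{Moduli spaces with a partial Hilbert function}

We shall remove the vector fields one at a time, using the following form of the slice theorem.

\begin{lemma}\label{lnd}
Let $R$ be a finitely generated $\C$--algebra and $\km\subset\Der R$ a submodule closed under brackets. Let $D\in\km$ be locally nilpotent, and suppose $D\psi=1$ for some $\psi\in R$. Then $R=R'[\psi]$ with $R'=\ker D\cong R/(\psi)$. The derivations $\eta-\eta(\psi)D$, $\eta\in\km$, induce a submodule $\km'\subset\Der R'$ closed under brackets, and $\km=RD\oplus R\km'$.
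\end{lemma}
\begin{proof}
The first assertion is classical; the projection onto $R'$ is $\sum_i(-\psi)^iD^i/i!$. The elements of $\km$ which kill $\psi$ form a submodule of $(\Der R')[\psi]$, stable under $[D,\,\cdot\,]=\partial/\partial\psi$. By Taylor's formula this submodule contains, and is generated by, the constant terms of its elements.
\end{proof}

\begin{theorem}\label{main}
Let $b\ge w$, and let $V\subset T_-$ be a $G$--stable open set of $b$--regular points. Let $Z\subset V$ be a stratum of the flattening stratification of $T^{2b},T^{3b},T^{4b},\dots$ on $V$.
\begin{enumerate}
\item The geometric quotient $Z\to Z/\exp L_+$ exists. It is locally trivial with an affine space as fibre, and its base is quasiaffine.
\item The geometric quotient $Z/G$ exists and is locally closed in a weighted projective space.
\item $Z/G$ is the coarse moduli space for those families of negative weight whose fibres occur over $V$ and whose sheaves $T^{2b},T^{3b},\dots$ are locally free of the ranks defining $Z$.
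\item At most $\max(1,\lceil e/b\rceil-2)$ of these modules are distinct on $V$. If $3b\ge e$, then $Z=V\cap U_\tau$ for some $\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{stable}, $Z$ and its scheme--theoretic closure $\Spec B$ in $T_-$ are $G$--stable.

For $c=2b,3b,\dots$ let $M_c$ be the matrix $(\delta_h(t_j))$, where $h\ne1$ runs over the basis monomials and $\nu_j\le c$. Its cokernel will mean the quotient by the module of rows. Near any point of $Z$ some $t_j$ with $\nu_j\le w$ is a unit. The corresponding column of $M_c$ is zero, whereas $\delta_1(t_j)$ is a unit. So $\coker M_c$ and $T^c$ agree locally up to free summands of fixed ranks. Hence $\coker M_c$ is locally free of constant rank on $Z$. If $r_c$ is the rank of $M_c$ on $Z$, then all minors of $M_c$ of size $r_c+1$ vanish in $B$.

Fix $t^0\in Z$. We start with $R=B$ and the module $\km\subset\Der B$ induced by $\kl_+$, and change the pair $(R,\km)$ by two kinds of moves.
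\begin{enumerate}
\item[(I)] Invert an element which is killed by $\km$ and does not vanish at $t^0$.
\item[(II)] Pass to $(R/(\psi),\km')$ as in Lemma \ref{lnd}, and move $t^0$ along $D$ into $\{\psi=0\}$.
\end{enumerate}
The field $D$ is tangent to the orbits of $\exp L_+$, which are closed. So $t^0$ stays in its orbit, and in particular in $Z$.

Suppose that $p$ moves of the second kind have been made, with $(D_1,\psi_1),\dots,(D_p,\psi_p)$. By Lemma \ref{lnd}, after clearing denominators, there are an invariant $\Delta\in B^{L_+}$ with $\Delta(t^0)\neq 0$ and an isomorphism
\begin{equation}\label{prod}
B_\Delta\cong R[u_1,\dots,u_p]
\end{equation}
under which $\kl_+$ is generated by $\km$ and the $\partial/\partial u_i$. Moreover, if we regard vector fields as elements of $R^k$, the $\delta_h$ with $h\ne1$ span
\begin{equation}\label{sum}
RD_1\oplus\dots\oplus RD_p\oplus\km .
\end{equation}
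Here the matrix $(D_i\psi_l)$ is triangular with diagonal entries $1$, and $\km$ kills every $\psi_l$. Our aim is to reach $\km=0$.

\emph{Fields of degree less than $b$.} Let $0<\alpha<b$. Suppose that $\km$ is generated by the $\delta_h$ with $\deg h\ge\alpha$, and that only elements of $A_\alpha$ have been inverted. These $\delta_h$ kill $A_\alpha$ and lower the height, so they are locally nilpotent on $R$. Apply Lemma \ref{slice} at $t^0$. Invert the function which it provides, and apply (II) to $(\delta_{n_1},\psi_1),\dots,(\delta_{n_q},\psi_q)$ in turn. Then $\km$ is generated by the $\delta_h$ with $\deg h>\alpha$.

After doing this for $\alpha=1,\dots,b-1$, we are left with the $\delta_h$ of degree $\ge b$. All the functions $\psi$ used so far involve only coordinates of height $<2b$.

\emph{The remaining fields.} For $l\ge1$ let $R_l\subset R$ be generated by $A_{lb}$ and the inverses introduced so far. We arrange inductively that
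\begin{quote}
$\km$ is generated by fields $\eta=\sum_{\deg h\ge b}a_h\delta_h$ with $a_h\in R_l$ and $\eta(R_l)=0$, and the functions $\psi$ used so far involve only coordinates of height $\le(l+1)b$.
\end{quote}
This holds for $l=1$. Assume it for $l$ and put $c=(l+1)b$. By (\ref{height}) the matrix $N=(\eta(t_j))_{\nu_j\le c}$ has entries in $R_l$. The differentials of the $\psi$'s involve only these columns, so (\ref{sum}) gives
\[
\coker N\cong(\coker M_c\otimes R)\oplus R^p .
\]
Hence $N$ has rank $q=r_c-p$ at $t^0$, and its minors of size $q+1$ vanish in $R$.

Choose a minor of size $q$ which is non--zero at $t^0$, with columns $j_1,\dots,j_q$. It lies in $R_l$, so we may invert it by (I). Let $R_l'$ be the resulting localization of $R_l$. Cramer's rule gives $R_l'$--combinations $D'_1,\dots,D'_q$ of the $\eta$ such that $(D'_it_{j_m})$ is the identity matrix. They kill $R_l'$ and send each $t_j$ to a polynomial over $R_l'$ in coordinates of smaller height. So they are locally nilpotent. Apply (II) to $(D'_1,t_{j_1}),\dots,(D'_q,t_{j_q})$. The new generators $\eta-\sum_i\eta(t_{j_i})D'_i$ kill all coordinates of height $\le c$, because the minors of size $q+1$ vanish. This is the assertion for $l+1$. Once $lb\ge e$, we have $\km=0$.

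\emph{The quotients.} Now (\ref{prod}) shows that $R\cong(B^{L_+})_\Delta$. The fibres of $\Spec B_\Delta\to\Spec R$ are affine spaces, and $L_+$ spans their tangent spaces. So they are the orbits of $\exp L_+$. Finitely many such open sets cover $Z$. Therefore the image $Y$ of $Z$ in $\Spec B^{L_+}$ is open and of finite type, and $Z\to Y$ has the properties stated in part 1.

Choose a finitely generated, graded, $E_{f_0}$--stable subalgebra $B_1\subset B^{L_+}$ which contains these finitely many $\Delta$ and satisfies $(B_1)_\Delta=(B^{L_+})_\Delta$ for each of them. We also let it contain the coordinates of height $\le w$. Then $Y$ is an open $E_{f_0}\cdot\C^*$--stable subset of $\Spec B_1$. It misses the vertex, by regularity in degree $0$. The complement of the vertex has the geometric quotient $\operatorname{Proj}B_1^{E_{f_0}}$, and $Z/G$ is an open subset of this. This proves part 2.

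Part 3 follows from (c) of \S1 and the universal property of the flattening stratification. Part 4 follows from Lemma \ref{top}.
\end{proof}

By (\ref{bound}) the set $\{\tau_a=s_a\}=\{\kappa_a=0\}$ is open and $G$--stable. So Proposition \ref{crit} gives a version with just two invariants.

\begin{corollary}\label{two}
Let $e/3\le a\le e$. For every $\tau$, the singularities with principal part $f_0$, with $\tau_a=s_a$ and with Tjurina number $\tau$ have a coarse moduli space which is locally closed in a weighted projective space.
\end{corollary}

\begin{example}{\rm
We return to $x^3+y^5+z^7$. Where (\ref{mat}) holds we have $\tau=\tau_{34}=40$, by Proposition \ref{crit} and Lemma \ref{top}. Elsewhere $\tau>40$ by (\ref{bound}). So $U_{\tmin}$ is given by (\ref{mat}), and $U_{\tmin}/G$ is a quasiprojective variety of dimension $16-8=8$.

The number $\tau_{29}=\tau_{2w-1}$, which is fixed in \cite{GHP}, is not constant on it. Indeed $\kappa_{29}=0$ where $\varphi(yz^3)\ne0$, as one sees by pairing $y,z$ with $z^3,yz^2$. On the other hand, the points with
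\[
\varphi(y^3)=\varphi(yz^3)=0,\qquad\varphi(xz^2)\,\varphi(y^2z)\ne0
\]
satisfy (\ref{mat}), and there $yF\in I_{>d+29}$, so that $\kappa_{29}>0$.}
\end{example}

\section{Moduli spaces with fixed Tjurina number}

Call a number $\tau$ {\bf admissible} if parts 1--3 of Theorem \ref{main} hold for the whole stratum $Z=U_\tau$. Then $U_\tau/G$ is a quasiprojective coarse moduli space for the families of negative weight whose relative Tjurina algebra is locally free of rank $\tau$. For $0<b\le a$ put
\[
\rho_{a,b}=\min\{\dim(\ell Q)_{a-1}\mid 0\ne\ell\in Q_\alpha,\ 0\le\alpha<b\}.
\]

\begin{lemma}\label{cost}
If $\tau(t)<s_a+\rho_{a,b}$, then $\kappa_b(t)=0$.
\end{lemma}
\begin{proof}
Otherwise there is an $\ell\in I(t)$ with non--zero initial form $\ell_\alpha$, $\alpha<b$, and with $\ell F\in I(t)_{>d+b}$. For $g\in S_{a-1-\alpha}$ we get $g\ell F\in I(t)_{>d+a}$. The class of $g\ell$ modulo $I(t)_{\ge a}$ is $g\ell_\alpha$. So $\kappa_a(t)\ge\rho_{a,b}$, contrary to (\ref{bound}).
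\end{proof}

\begin{proposition}\label{range}
Let $b=\lceil e/3\rceil\le a\le e$. If $\tau=s_a$ or $\tau<s_a+\rho_{a,b}$, then $\tau$ is admissible.
\end{proposition}
\begin{proof}
The set $V=\{t\mid\tau(t)\le\tau\}$ is open and $G$--stable. On it $\kappa_a=0$ in the first case and $\kappa_b=0$ in the second. Apply Proposition \ref{crit} and Theorem \ref{main}.
\end{proof}

It remains to produce points with small Tjurina number. For $x^p+y^q$ the number $\tmin$ was computed in \cite{BGM}. We need the following description.

\begin{lemma}\label{hankel}
If $e\le d-W$, in particular if $n=2$, then $\tmin=\max_as_a$.
\end{lemma}
\begin{proof}
By duality, $\mu-\tau(t)$ is the rank of the form $(g,h)\mapsto\varphi(gh)$ at $t$. By (\ref{poly}) the $\varphi(h)$, for all monomials $h$ of degree $<e$, are independent variables. Perturb the weights slightly to a degree function $\deg'$ which separates the monomials of degree $<e+w$. List these monomials as $g_1,g_2,\dots$ in increasing order. Let $r$ be maximal such that $\deg(g_ig_{r+1-i})<e$ for all $i\le r$.

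By the rearrangement inequality, $i\mapsto r+1-i$ is the only permutation $\pi$ of $\{1,\dots,r\}$ which minimizes $\sum_i\deg'(g_ig_{\pi(i)})^2$. So its term in $\det(\varphi(g_ig_j))_{i,j\le r}$ does not cancel, and $\tmin\le\mu-r$.

By maximality, $\deg(g_ig_{r+2-i})\ge e$ for some $i\le r+1$. With $a=\deg g_i$ we obtain
\[
\mu-s_a=\dim Q_{<a}+\dim Q_{<e-a}\le(i-1)+(r+1-i)=r .
\]
Hence $\tmin\le s_a$, and (\ref{bound}) finishes the proof.
\end{proof}

The next lemma adapts the $\mathfrak{sl}_2$--proof of the Lefschetz property of monomial complete intersections (\cite{St}, \cite{Wa}). From now on, constants in $O(\cdot)$ depend only on the weights.

\begin{lemma}\label{lef}
Fix weights with $\gcd(w_1,\dots,w_n)=1$. Assume that $n\in\{2,3\}$, or that $n\ge4$ and the weights are pairwise coprime. Let $d$ be a large multiple of $m=\operatorname{lcm}(w_i)$, and let $f_0=\sum x_i^{d/w_i}$. Then some $\lambda\in Q_{d+1}$ acts injectively on $Q_{<\gamma}$, for an integer $\gamma\le e/2$ with $e/2-\gamma=O(1)$.
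\end{lemma}
\begin{proof}
Note that $e=(n-1)d+O(1)$. Let $J\subset\{1,\dots,n\}$ be non--empty, let $D\le m$ be a common multiple of the $w_j$ with $j\in J$, and put $\theta=\sum_{j\in J}x_j^{D/w_j}$. Under $x_j^{D/w_j}$ the algebra $\C[x_j]/(x_j^{d/w_j-1})$ splits into graded Jordan strings. The degrees of each string have midpoint $d/2+O(1)$. By the Clebsch--Gordan formula, the tensor product of these algebras over $j\in J$ splits under $\theta$ into strings with midpoints $|J|d/2+O(1)$. On a string with midpoint $c$, the power $\theta^l$ is injective in degrees $\le c-lD/2$. Hence
\begin{equation}\label{inj}
\theta^l\mbox{ is injective on }Q_i\mbox{ for }i\le(|J|d-lD)/2-O(1).
\end{equation}

If $n\ge4$, take for each $i$ the form $\theta$ with $J=\{1,\dots,n\}\setminus\{i\}$ and $D=m/w_i$. If $n\le3$, take instead the variables $x_i$; each is injective in degrees $<d-2w_i$. In both cases we have $n$ forms which are injective in degrees $\le e/2-O(1)$, and whose degrees have greatest common divisor $1$. So some product $P$ of them, independent of $d$, has degree $\equiv1\bmod m$.

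Now take $\theta$ with $J=\{1,\dots,n\}$ and $D=m$, and define $l$ by $lm=d+1-\deg P$. By (\ref{inj}), $\lambda=P\theta^l$ has the required property.
\end{proof}

We come to the main result. ``General'' refers to a Zariski open subset of $S_d$ which contains $\sum x_i^{d/w_i}$.

\begin{theorem}\label{min}
In each of the following cases $\tmin$ is admissible. Thus the geometric quotient $U_{\tmin}/G$ exists, is locally closed in a weighted projective space, and is the coarse moduli space of the singularities with principal part $f_0$ and minimal Tjurina number.
\begin{enumerate}
\item $\tmin=\max_as_a$. This holds whenever $e\le d-W$.
\item All weights are $1$, and $n=3$ or $f_0$ is general. For $n=3$ every
\[
\tau<\tmin+\binom{\lfloor d/3\rfloor+1}{2}
\]
is admissible, and $\tmin=(d-1)(d+1)(2d-3)/3$.
\item The weights are as in Lemma \ref{lef}, $d$ is a sufficiently large common multiple of them, and $f_0$ is general. For $n\le3$ every $\tau\le\tmin+\varepsilon d^{\,n-1}$ is admissible, where $\varepsilon>0$ depends only on the weights.
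\end{enumerate}
\end{theorem}
\begin{proof}
{\bf 1.} We have $s_a=s_{e-a}$, and $s_a\le s_e$ for $a\ge e$. So the maximum is attained for some $a$ with $e/2\le a\le e$. Apply Proposition \ref{range} and Lemma \ref{hankel}.

For the other two parts, suppose that $\lambda\in Q_{d+1}$ is injective on $Q_{<\gamma}$. Let $t$ be the point with $\sum t_jm_j=\lambda$. The initial form of $F$ in $I(t)$ is $-\lambda/d$. Therefore
\begin{equation}\label{pt}
\kappa_\gamma(t)=0,\qquad \tau(t)\le\dim Q/\lambda Q .
\end{equation}
The Milnor algebras form a graded vector bundle over the space of principal parts. So the existence of such a $\lambda$ is an open condition on $f_0$.

{\bf 2.} Put $\gamma=\lceil e/2\rceil$. For $f_0=\sum x_i^d$ the element $(\sum x_i)^{d+1}$ is injective on $Q_i$ whenever $2i+d+1\le\sigma$ (\cite{St}, \cite{Wa}), that is, on $Q_{<\gamma}$.

For $n=3$ we have $\gamma=d-3$. Favale and Pirola \cite{FP} proved that, for every smooth plane curve $f_0=0$, some $\xi\in Q_d$ induces an isomorphism $Q_{d-3}\to Q_{2d-3}$. Take $\lambda=x_1\xi$. If $v\in Q_i$ with $i<\gamma$ and $\lambda v=0$, then $x_1^{d-3-i}v=0$, and so $v=0$ by (\ref{poly}).

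In both cases (\ref{pt}), Proposition \ref{crit} and Lemma \ref{top} give $\tau(t)=\tau_\gamma(t)=s_\gamma$. So part 1 applies. For $n=3$ we have $s_\gamma=(d-1)^3-2\binom{d-1}{3}$. With $b=\lceil e/3\rceil$, equation (\ref{poly}) gives $\rho_{\gamma,b}=\dim S_{\gamma-b}$, and $\gamma-b=\lfloor d/3\rfloor-1$. Proposition \ref{range} now gives the stated range.

{\bf 3.} Take $\lambda$ and $\gamma$ from Lemma \ref{lef}. We need two estimates. First, let $g$ be a non--zero form of bounded degree. Then $\dim(S/gS)_i=O(d^{\,n-2})$ for $i\le\sigma$. So the cokernel of $g$ on $Q$, and by duality also its kernel, has dimension $O(d^{\,n-2})$ in each degree.

Second, $\dim Q_{\gamma-1}\ge\varepsilon_1d^{\,n-1}$ for some $\varepsilon_1>0$. Indeed, this dimension is the number of solutions of $\sum w_ik_i=\gamma-1$ with $0\le k_i\le d/w_i-2$. The integer solutions form a coset of a fixed lattice of rank $n-1$, and the real solutions in the box contain a ball of radius proportional to $d$.

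We claim that
\begin{equation}\label{near}
\tmin=s_\gamma+O(d^{\,n-2}).
\end{equation}
The part of $Q/\lambda Q$ in degrees $\le d+\gamma$ has dimension $s_\gamma$. Its part in degree $d+1+i$ is dual to the kernel of $\lambda$ on $Q_{e-1-i}$, which is zero for $i\ge e-\gamma$. So it is enough to bound the kernel of $\lambda$ on $Q_j$ for the boundedly many $j$ with $\gamma\le j<e-\gamma$.

Let $g$ be a power of $x_1$ with $e-2\gamma\le\deg g=O(1)$. The subspace $gQ_{j-\deg g}$ has codimension $O(d^{\,n-2})$ in $Q_j$. Since $\lambda$ is injective on $Q_{j-\deg g}$, the $v\in Q_{j-\deg g}$ with $\lambda gv=0$ embed into a graded piece of the kernel of $g$. So the kernel of $\lambda$ on $Q_j$ has dimension $O(d^{\,n-2})$. Together with (\ref{bound}) and (\ref{pt}) this proves (\ref{near}).

Put $b_0=e-2\gamma+W=O(1)$. The two estimates give $\rho_{\gamma,b_0}\ge\varepsilon_1d^{\,n-1}-O(d^{\,n-2})$. For large $d$, (\ref{near}) and Lemma \ref{cost} show that $\kappa_{b_0}=0$ on $U_{\tmin}$. By the first part of Proposition \ref{crit}, all points of $U_{\tmin}$ are regular in the degrees $\alpha<b_0$. By the second part they are regular in the degrees $b_0\le\alpha<\gamma$. Since $3\gamma\ge e$ for large $d$, Theorem \ref{main} applies with $V=Z=U_{\tmin}$ and $b=\gamma$.

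Finally let $n\le3$ and $b=\lceil e/3\rceil$. Then $\gamma\le e/2<d-W$, so (\ref{poly}) gives
\[
\rho_{\gamma,b}\ge\min_{\alpha<b}\dim S_{\gamma-1-\alpha}\ge2\varepsilon d^{\,n-1}
\]
for some $\varepsilon>0$, because $\gamma-b=e/6-O(1)$. The last assertion follows from (\ref{near}) and Proposition \ref{range}.
\end{proof}

\begin{remark}{\rm
1.\quad In all these cases $U_{\tmin}/\exp L_+$ is smooth, by (\ref{prod}). So $U_{\tmin}/G$ is irreducible of dimension $k-\mu+\tmin$ and has only quotient singularities.

2.\quad For Fermat polynomials the value of $\tmin$ is not new. It goes back to Wahl \cite{Wh} for $n=3$, and the generic Hilbert function in any dimension was computed by Ma and Zuo (see the account in \cite{HYYZ}).

3.\quad By \cite[\S7]{LP} not every Tjurina number is admissible, so some restriction on $\tau$ is needed in Proposition \ref{range}.

4.\quad We have neither proved nor disproved that $\tmin$ is admissible for every $f_0$. For instance, we have not verified any of our hypotheses for $x^p+y^q+z^r$ with large pairwise coprime exponents. For a given $f_0$ it would suffice to find one singularity with $\tau=\max_as_a$.}
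\end{remark}

\end{document}
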